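\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Eb}{E_{\mathrm{bin}}}
\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\cs}{c_{\mathrm{s}}}
\newcommand{\cn}{c_{\mathrm{n}}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{assum}{Condition}
\title{\textsf{Bose--Einstein condensation of bipolarons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A bipolaron is a charged boson, and a gas of bipolarons is expected to superconduct. We prove this for one band of electrons on $\mathbb Z^3$ with on-site Coulomb repulsion, coupled to site (Holstein) and bond (Peierls) phonons. The couplings have a large but fixed range and may decay exponentially. If the bipolaron binding energy is strictly positive and the band is narrow, the Gibbs state has off-diagonal long-range order of electron pairs in the thermodynamic limit. This holds at every filling and at every temperature below the mean field critical temperature of bipolaron theory. The proof rests on an exact resummation which removes the fermionic signs.
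\end{abstract}

\section{Introduction}
A bipolaron is a pair of electrons held together by the deformation of a crystal. Miyao and Spohn \cite{MS} showed that at strong coupling the binding energy of the Fr\"ohlich bipolaron is governed by the Pekar--Tomasevich functional, and that a positive binding energy produces a mobile bound pair; see also \cite{FLST}. The physical interest in such pairs comes from the proposal that at positive density they condense and make the crystal a superconductor \cite{AR,MRR}. We prove this condensation for a lattice model.

The electrons have spin $1/2$ and move in $\Lambda=\{1,\dots,L\}^3$. Their annihilation operators are $c_{x\sigma}$, and $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$, $N_x=n_{x\uparrow}+n_{x\downarrow}$. A \emph{bond} is any pair $e=\{x,y\}$ of distinct sites. Each site carries an oscillator $a_x$ and each bond an oscillator $a_e$. The Hamiltonian is
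\begin{align*}
H_{\mathrm{ep}}&=\sum_xh_x+\omega_0\sum_ea_e^*a_e-\ve\sum_e\big[t_e+g_e(a_e+a_e^*)\big]\tau_e-\ve^2\frac\mu2\sum_xN_x,\\
h_x&=a_x^*a_x+\sqrt\alpha\,N_x(a_x+a_x^*)+Un_{x\uparrow}n_{x\downarrow}+(2\alpha-U/2)N_x,
\end{align*}
where $\tau_{\{x,y\}}=\sum_\sigma(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma})$. Here $U\ge0$ is the Coulomb repulsion, $\alpha$ the Holstein coupling, $t_e$ the hopping, $g_e$ the Peierls coupling, and $\omega_0>0$. The parameter $\ve$ sets the band width, and the terms linear in $N_x$ alone make up the chemical potential. There is no pairing term, so all attraction is due to the phonons. At $\ve=0$ two electrons on one site have the binding energy
\[
\Eb=2\alpha-U .
\]
The question is whether $\Eb>0$ leads to off-diagonal long-range order \cite{Yang} of the pair field $\Delta_x=c_{x\downarrow}c_{x\uparrow}$.

To second order in $\ve$ the bipolarons are hard-core bosons with a repulsive interaction. Mean field theory for these bosons predicts a critical temperature \cite{AR,RMC,MRR}, recalled in \eqref{Tc} below. We show that the full electron--phonon system is ordered below this temperature if $t_e,g_e$ have a large range $R$ and $\ve$ is small. Both $R$ and $\ve$ stay fixed as $L\to\infty$.

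For the physics of bipolarons with bond phonons we refer to \cite{Zhang,Sous}. Rigorous work on many-electron systems with phonons has dealt with the spin of the ground state \cite{FL} and with charge order \cite{M1,M2}. Koma \cite{Koma} obtained superconducting order by reflection positivity, for a short-range model with an explicit pair interaction and no phonons. We know of no published proof of superconducting order produced by phonons in a short-range model.

There are two obstacles. First, reflection positivity \cite{DLS} is not available away from half filling. For bosons, the recent preprints \cite{O1,O2} avoid it by shifting particles along a random route and estimating a second moment. We borrow this idea, which goes back to the unpredictable paths of \cite{BPP,HM} and their use in \cite{PS,AMMSS,GS}. Second, such arguments need positive path weights, whereas the exchange of electrons between bipolarons produces an extensive number of minus signs.

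Our main step is an exact resummation into a positive measure on bipolaron paths. It starts from a space-time expansion in the style of \cite{DFF,BKU} and absorbs every signed process into the weight of simple pair hops with the same net effect. After this the correlation function is no longer an overlap of two square roots, as it is in \cite{O1,O2}. We use instead an inequality between three charge sectors, Lemma \ref{three}.

Section 2 states the results. Section 3 treats the free energy and Section 4 the long-range order. The signs are removed in Appendix A, and the random routes are constructed in Appendix B.

\section{Main Results}
Throughout, $\Eb>0$. For an integer $R\ge1$ we set
\[
t_{xy}=R^{-3/2}\,t\big((x-y)/R\big),\qquad g_{xy}=R^{-3/2}\,g\big((x-y)/R\big),
\]
and we assume the following.

\begin{assum}\label{cond}
The functions $t,g$ on $\mathbb R^3$ are real, even and continuous, and $t^2,g^2$ are positive definite. The support of $t$ is compact. For some $\kappa\ge0$ and $p>8$, the function $g(v)^2\ex^{\kappa|v|}(1+|v|)^p$ lies between two positive constants.
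\end{assum}

An example is $t(v)=\prod_i(1-|v_i|)_+$ and $g(v)=g_0\ex^{-|v|}(1+|v|^2)^{-3}$, with any $g_0\ne0$.

We measure energies and temperatures in units of $\ve^2$. Thus $H=\ve^{-2}H_{\mathrm{ep}}$, and $\la\cdot\ra$ is the Gibbs state of $H$ at temperature $T=1/\beta$. The order parameter is
\[
M_\Lambda=|\Lambda|^{-2}\sum_{x,y\in\Lambda}\la\Delta_x^*\Delta_y\ra .
\]
Let $I_\pm(E)=\int_0^\infty\mathrm ds\,\exp\{-Es-2\alpha(1\mp\ex^{-s})\}$. The hopping and the repulsion of bipolarons are
\begin{align*}
J_{xy}&=2t_{xy}^2I_-(\Eb)+2g_{xy}^2I_-(\Eb+\omega_0),\\
V_{xy}&=2t_{xy}^2I_+(\Eb)+2g_{xy}^2I_+(\Eb+\omega_0).
\end{align*}
Let $J_0,V_0$ be the limits of $\sum_{y\in\mathbb Z^3}J_{xy}$ and $\sum_{y\in\mathbb Z^3}V_{xy}$ as $R\to\infty$. We parametrize $\mu$ by $\nu\in(0,1)$ and define $\Tc$ through
\begin{equation}\label{Tc}
\mu=(J_0+V_0)(2\nu-1),\qquad \Tc(\nu)=J_0\,\frac{2\nu-1}{\log(\nu/(1-\nu))},
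\end{equation}
with $\Tc(1/2)=J_0/2$. The first theorem explains the meaning of $\nu$ and $\Tc$. We write $\operatorname{Lim}=\limsup_{R\to\infty}\limsup_{\ve\to0}\limsup_{L\to\infty}$.

\begin{Thm}\label{Limit}
\begin{itemize}
\item[{\rm(i)}] If $0<T<\Tc(\nu)$, then $\operatorname{Lim}\big||\Lambda|^{-1}\sum_x\la N_x\ra-2\nu\big|=0$.
\item[{\rm(ii)}] If $T>\Tc(\nu)$, then $\operatorname{Lim}M_\Lambda=0$.
\end{itemize}
\end{Thm}

Our principal result holds at fixed $R$ and $\ve$.

\begin{Thm}\label{Main}
Let $\mathcal C$ be a compact subset of $\{(\nu,T)\,|\,0<\nu<1,\ 0\le T<\Tc(\nu)\}$. There are $c>0$ and $R_0$ with the following property. For every $R\ge R_0$ there are $\ve_0>0$ and $L_0$ such that
\[
M_\Lambda\ge c
\]
for all $0<\ve\le\ve_0$, all $L\ge L_0$, and all $(\nu,T)\in\mathcal C$ with $T>0$.
\end{Thm}

In particular the two-electron density matrix has an eigenvalue of order $|\Lambda|$. The bound is uniform as $T\to0$, so it also holds for a ground state.

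\begin{rem}{\rm
The Peierls coupling may be arbitrarily weak, in which case $\Tc$ is essentially set by the Holstein term. However, the proof needs the lower bound on $g$ at all distances, see \eqref{sub}. It does not cover $g=0$, nearest neighbor couplings, or a long-range Coulomb force. Above $\Tc$ we only show that $M_\Lambda$ vanishes in the iterated limit.}
\end{rem}

Below, $C$ denotes constants which depend only on $\alpha,U,\omega_0,t,g$ and an upper bound on $T$. All estimates are uniform in $L$, $\nu$ and $T$. Traces are divided by the partition function of the free bond oscillators. We write $F(A)=-T\log\Tr\ex^{-\beta A}$ and recall the Peierls--Bogoliubov inequality $F(A+B)\le F(A)+\la B\ra_A$, where $\la\cdot\ra_A$ is the Gibbs state of $A$.

\section{Narrow band limit}
\subsection{The mean field variational problem}
Let $\mathsf s(r)$ be the entropy of the distribution $(\frac12+r,\frac12-r)$. On the disc $r^2=(\rho-\frac12)^2+\psi^2\le\frac14$ define
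\[
\mathcal E(\rho,\psi)=-J_0\psi^2-V_0\rho(1-\rho)-\mu\rho-T\mathsf s(r),
\]
and let $\cs=\min\mathcal E$, $\cn=\min_\rho\mathcal E(\rho,0)$. Both are continuous in $(\nu,T)$.

\begin{lemm}\label{MF}
One has $\cs<\cn$ if and only if $T<\Tc(\nu)$. Moreover, $\rho\mapsto\min_\psi[-J_0\psi^2-T\mathsf s(r)]$ is convex.
\end{lemm}
{\it Proof.} Up to a constant, $\mathcal E=(J_0+V_0)(\rho-\nu)^2+f(r)$ with $f(r)=-J_0r^2-T\mathsf s(r)$. The derivative $f'(r)$ has the sign of $T-\Tc(\frac12+r)$, which increases with $r$. Hence $f$ decreases up to some $r_*$ and then increases, and $T<\Tc(\nu)$ means $|\nu-\frac12|<r_*$. In this case every minimizer has $\rho=\nu$ and $r=r_*$, so $\psi\ne0$. Otherwise there is a minimizer with $r=|\rho-\frac12|\ge r_*$, so $\psi=0$. The last function in the lemma equals $J_0(\rho-\frac12)^2+f(r_*)$ for $|\rho-\frac12|\le r_*$ and $-T\mathsf s(|\rho-\frac12|)$ elsewhere. These convex pieces join with matching slopes. $\Box$

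\subsection{Free energy for $\ve\to0$ and $R\to\infty$}
Completing the square gives
\[
h_x=(a_x+\sqrt\alpha N_x)^*(a_x+\sqrt\alpha N_x)+\tfrac12\Eb N_x(2-N_x).
\]
So $h_x\ge0$ has a gap above its kernel. The kernel is spanned by the empty state $|0\ra$ and the bipolaron $|1\ra$, a doubly occupied site with a displaced oscillator. Let $P_x$ project onto it, and put $b_x=|0\ra\la1|$, $n_x=b_x^*b_x$. Then $P_x\Delta_xP_x=\ex^{-2\alpha}b_x$.

Let $K\ge4$ be an integer, $\ell=KR$ and $\bar L=\lfloor L/\ell\rfloor$. We divide $\{1,\dots,\bar L\ell\}^3$ into cubes of side $\ell$, called \emph{blocks}. For a block $Q$ let $B_Q=\sum_{x\in Q}b_x$ and, on the range of $\prod_{x\in Q}P_x$,
\[
\mathcal H_\lambda=-\sum_{x\ne y\in Q}\big[\lambda J_{xy}b_x^*b_y+V_{xy}n_x(1-n_y)\big]-\mu\sum_{x\in Q}n_x .
\]
The next lemma is a limit theorem of Lebowitz--Penrose type \cite{LP}.

\begin{lemm}\label{Block}
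Up to errors $C/K+o(1)$ as $R\to\infty$, one has $\ell^{-3}F(\mathcal H_1)=\cs$ and $\ell^{-3}F(\mathcal H_0)=\cn$. For $0\le\eta\le1$, subtracting $\eta\ell^{-3}B_Q^*B_Q$ from $\mathcal H_1$ replaces $J_0$ by $J_0+\eta$ in $\mathcal E$.
\end{lemm}
{\it Proof.} Averaged over $Q$, the row sums of $J$ and $V$ in $Q$ differ from $J_0,V_0$ by at most $C/K+o(1)$. Product states give the upper bounds.

For the lower bounds cut $Q$ into boxes with sides of order $\sqrt R$. Drop the couplings inside each box, and replace the others by constants on each pair of boxes. This costs $o(\ell^3)$ and leaves a function of the total spins of the boxes, affine in each. In a box of $n$ sites the spin $rn$ has multiplicity at most $\ex^{n\mathsf s(r)}$. By Lieb's inequality \cite{Lieb}, the partition function for spins $S_i$ is at most $\prod(2S_i+1)$ times the normalized classical one for vectors of length $S_i+1$. Thus, up to $o(\ell^3)$, $F(\mathcal H_\lambda)$ is at least the minimum of
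\[
-\sum_{x,y}\big[\lambda J_{xy}\psi_x\psi_y+V_{xy}\rho_x(1-\rho_y)\big]-\sum_x\big[\mu\rho_x+T\mathsf s(r_x)\big].
\]
Now use $2\psi_x\psi_y\le\psi_x^2+\psi_y^2$, then $\sum V_{xy}(\rho_x-\bar\rho)(\rho_y-\bar\rho)\ge0$ with $\bar\rho$ the mean of $\rho_x$, and finally Jensen's inequality with Lemma \ref{MF}. The $\eta$-term just adds $\eta\ell^{-3}$ to $J_{xy}$. $\Box$
\medskip

For a set $S$ of blocks, $x\in S$ means that $x$ lies in one of them. Let $\partial S$ be the set of bonds which have an end in $S$ and do not lie inside a block. Then
\begin{equation}\label{surf}
\sum_{\{x,y\}\in\partial S}R^{-3}(1+|x-y|/R)^{4-p}\le C\ell^3|S|/K .
\end{equation}

\begin{lemm}\label{Form}
Let $W=\ve^{-1}\sum_{e\in\partial S}[t_e+g_e(a_e+a_e^*)]\tau_e$ and $\theta_{xy}=\frac12(1+|x-y|/R)^{-4}$. For $0<\theta\le\frac12$,
\[
W\le\ve^{-2}\theta\sum_{x\in S}h_x+\ve^{-2}\omega_0\sum_{e\in\partial S}\theta_ea_e^*a_e+\frac{C\ell^3|S|}{\theta K}.
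\]
The same holds with sums over all sites and bonds, and $C|\Lambda|/\theta$ as the last term.
\end{lemm}
{\it Proof.} Completing the square bounds the $g_e$-term by $\ve^{-2}\omega_0\theta_ea_e^*a_e+Cg_e^2/\theta_e$. Assign each bond to one of its ends $x\in S$, and let $A_x$ be the sum of $t_e\tau_e$ over the bonds assigned to $x$. By the anticommutation relations, $\|A_x\|^2\le16\sum t_e^2$. Since $A_x$ changes the parity of $N_x$, we have $P_xA_xP_x=0$. With $1-P_x\le Ch_x$, the Schwarz inequality gives $\ve^{-1}A_x\le\ve^{-2}\theta h_x+C\|A_x\|^2/\theta$. Now sum and use \eqref{surf}. $\Box$
\medskip

Since $\sum_y\theta_{xy}\le CR^3$, multiplying the bond frequencies by $1-\theta_e$ changes the free energy of the free oscillators by $o(1)$ per site as $\ve\to0$.

\begin{Prop}\label{Decouple}
Let $A$ be a self-adjoint linear combination of the $b_x^*b_y$ in a block, and $A_Q$ its translates. Let $H_{\mathrm{out}}$ be the Hamiltonian of the sites outside $S$. For $\ve$ small, depending on $R,K,A$, and for all $S$,
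\[
\Big|F\Big(H+\sum_{Q\in S}A_Q\Big)-F(H_{\mathrm{out}})-|S|F(\mathcal H_1+A)\Big|\le CK^{-1/2}\ell^3|S| .
\]
\end{Prop}
{\it Proof.} The operator $W$ has zero expectation in the decoupled Gibbs state. So the first free energy is at most $F(H_{\mathrm{out}})+|S|F(H_Q+A)$, where $H_Q$ is the Hamiltonian of one block. Lemma \ref{Form} with $\theta=K^{-1/2}$ gives the converse up to the stated error, with $(1-\theta)h_x$ in place of $h_x$ in $H_Q$.

In a fixed block, analytic perturbation theory in $\ve$ applies. The first order vanishes. In second order a bipolaron is split and then reunited, at either end of the bond. The kernels of $\ex^{-sh_x}$ on a singly occupied site, between the oscillator states of $|0\ra$ and $|1\ra$, are
\begin{equation}\label{FC}
\exp\{-s\Eb/2-\alpha(1\mp\ex^{-s})\},
\end{equation}
with the upper sign for equal states. Hence the lowest $2^{\ell^3}$ eigenvalues of $H_Q+A$ converge to those of $\mathcal H_1+A$. The others exceed half of their unperturbed values, which are at least of order $\ve^{-2}$. So $F(H_Q+A)\to F(\mathcal H_1+A)$. The factor $1-\theta$ changes $J$ and $V$ by a relative amount $O(\theta)$, hence this limit by $O(\theta\ell^3)$. $\Box$

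\begin{lemm}\label{Bare}
For $\ve$ small, depending on $R$,
\[
\Big|M_\Lambda-\ex^{-4\alpha}|\Lambda|^{-2}\sum_{x\ne y}\la b_x^*b_y\ra\Big|\le C\ve+|\Lambda|^{-1}.
\]
\end{lemm}
{\it Proof.} Let $A=\frac12\ve^{-2}\sum h_x$. As above $F(H)\le0$, and $F(H-A)\ge-C|\Lambda|$ by Lemma \ref{Form} with $\theta=\frac14$. Hence $\la A\ra\le C|\Lambda|$ and $\sum_x\la1-P_x\ra\le C\ve^2|\Lambda|$. For $x\ne y$, inserting $P_xP_y$ on both sides of $\Delta_x^*\Delta_y$ changes its expectation by at most $2\la1-P_xP_y\ra^{1/2}$. $\Box$
\medskip

\noindent{\large\sf Proof of Theorem \ref{Limit}}\\
Take for $S$ all blocks. Then $F(H_{\mathrm{out}})=o(|\Lambda|)$ as $L\to\infty$. Since $K$ is arbitrary, Proposition \ref{Decouple} and Lemma \ref{Block} give $\operatorname{Lim}|F(H)/|\Lambda|-\cs|=0$. For $T<\Tc$ one has $\partial\cs/\partial\mu=-\nu$, and (i) follows from concavity in $\mu$.

For $T>\Tc$, the minimum of $\mathcal E$ remains $\cn$ when $J_0$ is increased by a small $\eta$ at fixed $\mu$. By the Peierls--Bogoliubov inequality, $\operatorname{Lim}|\Lambda|^{-1}\sum_Q\ell^{-3}\la B_Q^*B_Q\ra=0$. Now (ii) follows from the Schwarz inequality and Lemma \ref{Bare}. $\Box$

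\section{Existence of long-range order}
The parameters are fixed in the following order: $K$ large, $\delta_1$ small, $R$ large, $\ve$ small. We choose $\delta\in[\delta_1/2,\delta_1]$ such that $\beta/\delta\ge3$ is an integer.

\subsection{A positive measure on bipolaron paths}
Divide the time circle of length $\beta$ into \emph{steps} $[m\delta,(m+1)\delta]$. A \emph{cell} $u=(x,m)$ is a site together with a step.

A \emph{configuration} $\omega$ assigns a number $n\in\{0,1\}$ to each site at each time $m\delta$. So each cell has an initial value $n^-$ and a final value $n^+$. The cell is a \emph{donor} if $(n^-,n^+)=(1,0)$ and a \emph{receiver} if $(n^-,n^+)=(0,1)$. In addition, $\omega$ contains for each step a bijection between its donors and receivers. A matched pair is a \emph{hop}. A \emph{node} is either a hop or a cell which belongs to no hop. Let $\Pi_\omega(u,u')=1$ if $u,u'$ lie in the same node, and $0$ otherwise. With numbers $J^\ve_{xy}>0$ given in \eqref{Jeps}, put
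\[
w_0(\omega)=\prod_{\text{cells}}\ex^{\delta\mu(n^-+n^+)/2}\prod_{\text{hops}}\delta J^\ve_{xy}.
\]
Besides $Z=\Tr\ex^{-\beta H}$ we need two further traces.
\begin{itemize}
\item The \emph{marked} trace is $Z^\bullet=\Tr O\ex^{-\beta H}$, where $O=|\Lambda|+\sum_{x\ne y}b_x^*b_y$. Its configurations have one marked node in step $0$. If this node is a hop, its factor $\delta J^\ve_{xy}$ in $w_0$ is replaced by $1$.
\item The \emph{tilted} trace is $Z^S=\Tr\ex^{-(\beta-\delta)H}\ex^{-\delta H^S}$, where
\[
H^S=H-\sum_{x\ne y}(\lambda_{xy}-1)J^\ve_{xy}b_x^*b_y .
\]
Here $\lambda=\frac12$ on bonds inside a block of $S$, $\lambda=2$ on $\partial S$, and $\lambda=1$ otherwise. In $w_0$, each hop of step $0$ gets the extra factor $\lambda_{xy}$.
\end{itemize}

\begin{Prop}\label{Rep}
Let $\delta_1\le1/C$ and let $\ve$ be small, depending on $R$ and $\delta_1$. Each of the three traces equals $\sum_\omega w_0(\omega)\Xi(\omega)$, where
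\[
\Xi(\omega)=\sum_{\{X_i\}\ \mathrm{disjoint}}\ \prod_i\zeta_\omega(X_i)
\]
and the $X_i$ are sets of cells. The activity $\zeta_\omega(X)$ is real and vanishes unless $X$ is a union of nodes. It depends only on the restriction of $\omega$ to $X$, including the mark, by the same rule for $Z$ and $Z^\bullet$. Moreover:
\begin{itemize}
\item[{\rm(i)}] $J^\ve_{xy}/J_{xy}\to1$ uniformly as $\ve\to0$.
\item[{\rm(ii)}] There is a symmetric matrix $k\ge0$ on the cells, independent of $\omega$ and with row sums at most $C\delta$, such that
\[
\sum_{X\ni u,u'}|\zeta_\omega(X)|\ex^{|X|}\le\sum_{r\ge1}(\Pi_\omega k\Pi_\omega)^r(u,u').
\]
\item[{\rm(iii)}] Let $\zeta^S$ be the tilted activity, and $N_S$ the number of hops of step $0$ with an end in $S$. Then
\[
\sum_X|\zeta^S_\omega(X)-\zeta_\omega(X)|\ex^{|X|}\le C\delta\big[N_S+(\delta+1/K)\ell^3|S|\big].
\]
\end{itemize}
\end{Prop}
The proof is given in Appendix A. We also need a form of the standard tree estimate \cite{KP,PU}.

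\begin{lemm}\label{Tree}
Consider a countable family of finite sets $Y$ with weights $\xi(Y)\ge0$. Let $A(u,u')=\sum_{Y\ni u,u'}\xi(Y)\ex^{|Y|}$ and assume $A(u,u)\le1$. If $\mathsf t$ counts the spanning trees of the overlap graph, then
\[
\sum_{n\ge1}\frac1{n!}\sum_{Y_1\cup\dots\cup Y_n\ni u,u'}\mathsf t(Y_1,\dots,Y_n)\prod_i\xi(Y_i)\le\sum_{r\ge1}A^r(u,u').
\]
\end{lemm}
{\it Proof.} By induction on the depth, the trees hanging from a given $Y$ sum to at most $\exp\sum_{v\in Y}A(v,v)\le\ex^{|Y|}$. In each tree choose a path from a set containing $u$ to a set containing $u'$, and a common point of any two consecutive sets on it. Then sum over the trees hanging from this path. $\Box$
\medskip

In the cluster expansion of $\log\Xi$, the Ursell coefficients are bounded by $\mathsf t$ (the tree-graph inequality, see \cite{PU}). By (ii) and Lemma \ref{Tree} the expansion converges absolutely. The clusters containing both $u$ and $u'$ have total absolute value at most
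\begin{equation}\label{Kern}
\mathcal K_\omega(u,u')=\sum_{r\ge1}(2\Pi_\omega k\Pi_\omega)^r(u,u').
\end{equation}
This matrix is symmetric, with row sums at most $C\delta$. Since the activities are real, $\Xi>0$. We put $w=w_0\Xi$, and denote by $\mathbb P$ the probability measure $w/Z$ on unmarked configurations.

\subsection{Abundance of hops}
By Lemma \ref{MF} there is $d_0>0$ with $\cn-\cs\ge16d_0$ on $\mathcal C$. Put $n_0=d_0\delta\ell^3$. A block is \emph{rich} if it contains at least $n_0$ receivers of step $0$, and \emph{poor} otherwise.

\begin{Prop}\label{Peierls}
For every $S$, $\ \mathbb P(\text{all blocks of $S$ are poor})\le\ex^{-2n_0|S|}$.
\end{Prop}
{\it Proof.} Let $A=\frac12\sum_{x\ne y\in Q}J_{xy}b_x^*b_y$. By \eqref{surf} and (i), $H^S$ differs from $H+\sum_{Q\in S}A_Q$ by at most $C\ell^3|S|/K$ in norm. By concavity,
\[
F(\mathcal H_{1/2})-F(\mathcal H_1)\ge\tfrac12\big[F(\mathcal H_0)-F(\mathcal H_1)\big].
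\]
So Proposition \ref{Decouple} and Lemma \ref{Block} give $F(H^S)-F(H)\ge4d_0\ell^3|S|$. H\"older's inequality for traces yields
\[
Z^S/Z\le\ex^{-\delta[F(H^S)-F(H)]}\le\ex^{-4n_0|S|}.
\]

Next interpolate linearly between $\zeta$ and $\zeta^S$. The derivative of $\log\Xi$ with respect to $\zeta(X)$ is a ratio of two partition functions, the numerator with the cells of $X$ excluded. By \eqref{Kern} it is at most $\ex^{|X|}$. Hence $|\log\Xi^S-\log\Xi|$ is bounded by the right side of (iii). Write $N_S=N_1+N_2$, where $N_1$ counts the hops inside a block. Then the tilted weight satisfies
\[
\frac{w^S(\omega)}{w(\omega)}\ge2^{N_2-N_1}\ex^{-C\delta(N_1+N_2)-n_0|S|}\ge\ex^{-N_1-n_0|S|}.
\]
If all blocks of $S$ are poor, then $N_1\le n_0|S|$. Since $w^S>0$ on all configurations, the assertion follows. $\Box$

\subsection{Comparison of three charge sectors}
Fix all of $\omega$ except the bijection in step $0$. We call these data the \emph{frame}. Let $B$ be the set of receivers of step $0$. The configurations with this frame are the bijections $\pi$ from $B$ to the donors. Let $w(\pi)$ be their weights, and $w^\bullet(\pi,x)$ the weight when the hop ending at $x$ is marked. For $x\ne y$ in $B$ set
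\[
w_{xy}(\pi)=\delta J^\ve_{\pi(x)y}\,w^\bullet(\pi,x),\qquad W_{xy}=\sum_\pi w_{xy}(\pi),\qquad W_0=\sum_\pi w(\pi).
\]
In $w_{xy}$ the receiver $x$ is in effect moved to $y$.

A \emph{chain} is a sequence $\gamma=(z_0,\dots,z_n)$ of distinct receivers with $z_0=x$ and $z_n=y$.

\begin{lemm}\label{three}
Let $\gamma,\gamma'$ be independent random chains with a common law which depends only on the frame. For $z\in\gamma'$ let $d(z)$ be the distance to its predecessor in $\gamma'$, with $d(x)=0$. Then
\[
W_0^2\le W_{xy}W_{yx}\ \mathbf E\prod_{z\in\gamma\cap\gamma'}\ex^{C(1+d(z)/R)} .
\]
\end{lemm}
{\it Proof.} Let $\phi$ be the permutation of $B$ with $\phi(z_i)=z_{i-1}$ and $\phi(x)=y$ which fixes all other points. Define $\phi'$ from $\gamma'$ in the same way. Since $W_0=\sum_{\pi_+}\mathbf E\,w(\pi_+\phi^{-1})$, the Schwarz inequality gives
\[
W_0^2\le W_{xy}\sum_{\pi_+}\mathbf E\,\frac{w(\pi)w(\pi')}{w_{xy}(\pi_+)},\qquad\pi=\pi_+\phi^{-1},\quad\pi'=\pi_+\phi'^{-1}.
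\]
We take $\pi_-=\pi_+\phi^{-1}\phi'^{-1}$ as the summation variable. It then suffices to bound, for each fixed $\pi_-$, the expectation of
\[
\mathcal R=\frac{w(\pi)\,w(\pi')}{w_{xy}(\pi_+)\,w_{yx}(\pi_-)} .
\]
Let $\mathcal I=\gamma\cap\gamma'$. It contains $x$ and $y$.

\emph{The factors $w_0$.} Let $\iota_+$ replace $x$ by $y$, and let $\iota_-$ replace $y$ by $x$. The donor $a=\pi_+(z)$ contributes
\[
\frac{J^\ve(a,\phi'z)}{J^\ve(a,\iota_+z)}\cdot\frac{J^\ve(a,\phi z)}{J^\ve(a,\iota_-\phi'\phi z)}
\]
to $\mathcal R$. This equals $1$ if $z\notin\gamma$. For $z\in\gamma$, the first quotient is $1$ unless $z\in\mathcal I\setminus\{x\}$, and the second is $1$ unless $\phi z\in\mathcal I\setminus\{x\}$. By Condition \ref{cond}, $J^\ve(a,z)/J^\ve(a,z')\le C\ex^{C|z-z'|/R}$, wherever $a$ is. So these factors give at most $\prod_{z\in\mathcal I}\ex^{C(1+d(z)/R)}$.

\emph{The factors $\Xi$.} Let $D_0$ consist of $\mathcal I$ and its images under $\phi^{\pm1}$ and $\phi'^{\pm1}$. Let $D$ consist of $D_0$ and its donors in the four configurations, so that $|D|\le25|\mathcal I|$. A receiver $z\notin D_0$ is unmarked, and its donor is given by the table
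\[
\begin{array}{c|cccc}
&\pi_-&\pi&\pi_+&\pi'\\\hline
z\in\gamma&\pi_-z&\pi_-z&\pi_-\phi z&\pi_-\phi z\\
z\in\gamma'&\pi_-z&\pi_-\phi'z&\pi_-\phi'z&\pi_-z
\end{array}
\]
or by $\pi_-z$ in all four if $z\notin\gamma\cup\gamma'$. Consider the cluster expansion of
\[
\mathcal L=\log\Xi(\pi)+\log\Xi(\pi')-\log\Xi(\pi_+)-\log\Xi(\pi_-).
\]
By the table, a cluster which avoids $D_0$ cancels unless it meets both $\gamma$ and $\gamma'$. The clusters meeting $D_0$ contribute at most $C|\mathcal I|$. The rest is bounded by $\sum_{z\in\gamma,z'\in\gamma'}\mathcal K_\omega(z,z')$, summed over the four configurations $\omega$.

Read \eqref{Kern} as a sum over paths made of $k$-steps and jumps inside nodes. The paths which visit $D$ contribute at most $C|D|$. Put $\mathcal U=\gamma\cup\pi_-\gamma$ and $\mathcal U'=\gamma'\cup\pi_-\gamma'$. Outside $D$ these sets are disjoint and no node joins them. Hence any other path has a stretch which leaves $\mathcal U$ by a $k$-step, enters $\mathcal U'$ by a $k$-step, and avoids both sets in between. On this stretch $\Pi_\omega=\Pi_{\pi_-}$. Summing over the rest of the path costs a constant. Thus
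\[
|\mathcal L|\le C|\mathcal I|+\sum_{z\in\gamma,\,z'\in\gamma'}\Phi(z,z'),\qquad\Phi=C\,\Pi_{\pi_-}\mathcal K_{\pi_-}\Pi_{\pi_-}\big|_{B\times B}.
\]

\emph{The expectation.} The matrix $\Phi$ does not depend on the chains. For small $\delta$ its row and column sums are at most $1$. By the Birkhoff--von Neumann theorem it is entrywise bounded by a convex combination of permutation matrices. For a permutation $\varpi$ of $B$, the Schwarz inequality gives
\[
\mathbf E\,\ex^{2|\gamma\cap\varpi\gamma'|}=\sum_{Y\subset B}(\ex^2-1)^{|Y|}\mathbf P(Y\subset\gamma)\,\mathbf P(\varpi^{-1}Y\subset\gamma')\le\mathbf E\,\ex^{2|\mathcal I|}.
\]
By convexity, $\mathbf E\exp\{2\sum_{z\in\gamma,z'\in\gamma'}\Phi(z,z')\}\le\mathbf E\,\ex^{2|\mathcal I|}$. One more use of the Schwarz inequality bounds $\mathbf E\,\mathcal R$ as claimed. $\Box$

\subsection{Summation over routes}
We index the blocks by $\{1,\dots,\bar L\}^3$. Call a pair of blocks $Q,Q'$ \emph{opposite} if their first indices are at most $\bar L/4$ and at least $3\bar L/4$, respectively, and their other indices lie in $[\bar L/4,3\bar L/4]$. The following lemma is proved in Appendix B.

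\begin{lemm}\label{Route}
There is an absolute constant $\theta_0>0$ such that, for large $\bar L$, every opposite pair is joined by a random sequence of blocks $\Gamma_0=Q,\dots,\Gamma_n=Q'$ with the following properties. At each step the first index grows by one and the others change by a bounded amount. If $\Gamma'$ is an independent copy and $\mathsf n=\#\{0<i<n\,|\,\Gamma_i=\Gamma'_i\}$, then $\mathbf E(1+\theta_0)^{\mathsf n}\le2$.
\end{lemm}

\noindent{\large\sf Proof of Theorem \ref{Main}}\\
Let $Q,Q'$ be opposite and let $\mathcal A$ be the event that both are rich. Take a frame in $\mathcal A$ and receivers $x\in Q$, $y\in Q'$. To define $\gamma$, sample $\Gamma$, skip its poor blocks, and choose a receiver uniformly and independently in each rich block with $0<i<n$.

Given $\Gamma,\Gamma'$, the two chains share the receiver in a common rich block with $0<i<n$ with probability at most $1/n_0$, independently for different blocks. Let $r_i$ be the number of consecutive poor blocks just before $\Gamma'_i$ in $\Gamma'$. A receiver $z\in\gamma'$ in $\Gamma'_i$ has $d(z)\le C\ell(1+r_i)$. With $C_1=CK$, Lemma \ref{three} gives $W_0^2\le W_{xy}W_{yx}\mathcal V$, where
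\[
\mathcal V=\ex^{2C_1}\,\mathbf E\Big[(1+\ex^{C_1}/n_0)^{\mathsf n}\prod_i\ex^{C_1r_i}\Big]
\]
and $i\ge1$ runs over the common rich blocks.

We now average over the frames, at fixed $\Gamma,\Gamma'$. Runs of poor blocks which precede different rich blocks are disjoint. Using $\ex^{C_1r}\le\sum_{j=0}^r\ex^{C_1j}$ and Proposition \ref{Peierls}, the $\mathbb P$-expectation of the product is at most $(1-\ex^{C_1-2n_0})^{-\mathsf n-1}$. Since $n_0\to\infty$ as $R\to\infty$, Lemma \ref{Route} gives $\mathbb E[1_{\mathcal A}\mathcal V]\le4\ex^{2C_1}$ for large $R$. Also $\mathbb P(\mathcal A)\ge\frac12$. By H\"older's inequality,
\[
\mathbb E[1_{\mathcal A}\mathcal V^{-1/2}]\ge\mathbb P(\mathcal A)^{3/2}\,\mathbb E[1_{\mathcal A}\mathcal V]^{-1/2}\ge\tfrac16\ex^{-C_1}.
\]
For each frame, $\sum_{x\ne y}W_{xy}\le C\delta\sum_{\pi,x}w^\bullet(\pi,x)$, because $J^\ve$ has bounded row sums. On $\mathcal A$ we have $W_{xy}+W_{yx}\ge2W_0\mathcal V^{-1/2}$ for at least $n_0^2$ pairs $x\in Q$, $y\in Q'$. All marked weights are positive, so summing over frames and opposite pairs yields
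\[
C\delta\,\la O\ra=C\delta\,Z^\bullet/Z\ge\ex^{-C_1}n_0^2\bar L^6 .
\]
Hence $\la O\ra\ge C^{-1}\ex^{-C_1}d_0^2\delta_1|\Lambda|^2$. The constant does not depend on $R$ or $\ve$, and Lemma \ref{Bare} completes the proof. $\Box$

\appendix
\section{Removal of the signs}
Here we prove Proposition \ref{Rep}.

\subsection{Histories}
Expand the traces in a Dyson series in the terms containing $\tau_e$ and in the tilt. Place $O$ at a time uniformly distributed in step $0$. Integrate out the bond oscillators by Wick's theorem. Their covariance is
\[
G(s)=\big(\ex^{-\omega_0s/\ve^2}+\ex^{-\omega_0(\beta-s)/\ve^2}\big)\big/\big(1-\ex^{-\omega_0\beta/\ve^2}\big).
\]
In finite volume the series converges absolutely. Its terms contain the following events.
\begin{itemize}
\item Electron jumps of type $t$, each with a factor $t_e/\ve$.
\item Electron jumps of type $g$. They are contracted in pairs on the same bond, with a factor $g_e^2G(|s-s'|)/\ve^2$.
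\item Pair jumps $b_x^*b_y$ from the tilt, each with a factor $(\lambda_{xy}-1)J^\ve_{xy}$.
\item The mark. It is a pair jump or, for the term $|\Lambda|=\sum_x1$, a loop at a site which does nothing.
\end{itemize}
The jumps cut the time circle of each site into intervals. On each interval we decompose the identity into $|0\ra\la0|$, $|1\ra\la1|$, and the restrictions of $1-P_x$ to the four electron states. In the last four cases the interval is \emph{excited}. A \emph{history} is a choice of events, contractions and these labels. We put $n=1$ on the intervals labeled $|1\ra$, and $n=0$ on all others.

Singly occupied intervals are excited. Each end of an electron jump touches exactly one of them, so these intervals and jumps form closed curves. A \emph{line} is either a contracted pair of $g$-jumps, or two $t$-jumps which form a closed curve by themselves. The other $t$-jumps are \emph{loose}.

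With a history we associate a multigraph on the cells.
\begin{itemize}
\item Each loose jump, each pair jump of the tilt, and the mark gives a \emph{horizontal} edge in its step. Each line gives one horizontal edge, in the step of its first jump.
\item An excited interval at $x$ containing the time $m\delta$ gives a \emph{vertical} edge from $(x,m-1)$ to $(x,m)$. A line gives such an edge at both of its sites, for each $m\delta$ on the shorter arc between its two jumps.
\end{itemize}

\begin{lemm}\label{Fact}
The weight of a history is a product of real factors, one for each connected component of its graph. Each factor depends only on the history in the cells of that component.
\end{lemm}
{\it Proof.} This is clear for the couplings and for $\exp(\frac\mu2\sum_x\int N_x)$. The trace over $a_x$ factorizes at each interval which is not excited, since the projection there has rank one.

It remains to treat the fermionic sign. Order the sites on a line, with the two spin states of a site adjacent. Pair jumps have no sign. An electron jump has a sign determined by its two sites, times $-1$ for each singly occupied site between them. So two different components contribute $-1$ to the power of the number of crossings of their curves, drawn on the cylinder $\mathbb R\times(\mathbb R/\beta\mathbb Z)$. Two closed curves on a cylinder cross an even number of times. $\Box$

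\begin{lemm}\label{Weight}
For $\ve$ small, depending on $R$ and $\delta_1$, the histories on a set $X$ of cells with a given graph have total absolute weight at most
\[
C^{|X|}\prod_{e\ \mathrm{horizontal}}(C\delta J_e)\prod_{e\ \mathrm{vertical}}\delta^2 .
\]
The edge of the mark is omitted from the product.
\end{lemm}
{\it Proof.} By the gap of $h_x$ there is $\eta_0>0$ such that the absolute weight is at most $C^{|X|}$ times the following factors:
\begin{itemize}
\item $\ex^{-2\eta_0d/\ve^2}$ for each excited interval of length $d$,
\item $C\ve^{-2}J_e\ex^{-2\eta_0d/\ve^2}$ for each line whose jumps are at distance $d$ on the circle,
\item $C/\ve$ for each loose jump, and $CJ_e$ for each pair jump of the tilt.
\end{itemize}
A line of type $t$ takes its decay from its two singly occupied intervals. For a site which is excited at all times we have used H\"older's inequality for traces.

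We first absorb a factor $\delta^{-2}$ for each vertical edge. An interval or line of length $d\ge\ve$ which contains $r$ of the times $m\delta$ has $d\ge r\ve/2$. So half of its decay is smaller than $\delta^{4r}$. A shorter one contains at most one such time, and then it has a jump within $\ve$ of this time. We charge its vertical edges to the line or loose jump concerned. Each of these is charged with at most $10$ edges.

Choose the types of the horizontal edges, at the cost of $C$ per edge. Fix the times, spins and directions of all jumps which are not loose. In each cell choose the positions of the loose jumps in the time order, their bonds, spins and directions, and the labels of all intervals. For a cell with $j$ jumps, $j'$ of them loose, there are at most $C^{j+1}(CR^3)^{j'}$ choices. These data determine the closed curves.

We integrate over the loose times along each curve, using the other half of the decay. If the curve contains a $g$-jump, each loose time gives $C\ve^2$. Otherwise the curve has $j\ge3$ loose jumps and gives at most $(C\ve^2)^{j-1}$. So each loose jump is left with a factor $CR^6\delta^{-20}\ve^{1/3}$. This is at most $\delta J_e$ for small $\ve$, since $J_e\ge R^{-3}/C$ whenever $t_e\ne0$.

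Finally we integrate over the other times. A line or a pair jump of the tilt gives $C\delta J_e$. A charged line gives $C\ve\delta^{-20}J_e$, which is smaller. $\Box$

\subsection{From histories to configurations}
The electrons define an integer flow on the graph. A jump carries one or two units, and the vertical edge of an excited interval carries its number of electrons. The flow of the second jump of a line is rerouted through the vertical edges and the horizontal edge of that line. The net outflow of a cell is then $2(n^--n^+)$, and no edge carries more than two units.

The edges with odd flow have even degree at each cell. We decompose them into closed trails and add one unit along each trail. Now every edge carries $0$ or $\pm2$. We call the edges with nonzero flow, directed along the flow, \emph{arrows}. A marked loop also counts as an arrow. In every cell,
\begin{equation}\label{bal}
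n^--n^+=\#\,\text{tails}-\#\,\text{heads}.
\end{equation}

We will join the arrows into longer, edge-disjoint walks, still called arrows. The \emph{skew} of an unmarked arrow is the number of steps, on the circle, between its two ends. The skew of the marked arrow is the sum of the distances of its ends from step $0$. The following operations preserve \eqref{bal}.
\begin{itemize}
\item[(a)] If the head of one arrow and the tail of another lie in the same cell, join the two. If the result is closed and unmarked, discard it. Its edges stay in the graph.
\item[(b)] If an end of an arrow is the only end in its cell, and moving it by one step lowers the skew, move it. To do so, prolong the arrow by a new vertical edge and flip the value of $n$ which this edge crosses.
\item[(c)] If the marked arrow is closed and not based in step $0$, move both ends one step towards step $0$, using two new vertical edges.
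\end{itemize}
For (b), note that a cell with a single tail has $(n^-,n^+)=(1,0)$. Flipping either value transfers the imbalance to the adjacent cell. Heads are treated likewise.

Operation (a) lowers the number of arrows and does not raise the total skew. Each new edge lowers the total skew by one. So the process stops, and there are no more new vertical edges than old ones. At the end, by \eqref{bal}, a cell contains at most one end, or just the two ends of a closed marked arrow. All skews vanish. Thus the values $n$ and the ends of the arrows form a configuration $\omega$, the \emph{output} of the history.

To make this a definite map, we choose the trails by a fixed rule within each component. We also order all possible operations once and for all, and always perform the first admissible one. Admissibility depends only on the arrows which end in the cell concerned. Therefore each component of the \emph{final} graph evolves exactly as it would alone.

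Call a component of the final graph \emph{plain} if it is an isolated cell, or a single edge which is an arrow. Such an edge is the mark, a pair jump of the tilt, or a line which moves two electrons within one step. By \eqref{FC}, the lines of this kind on $e$ have total weight $\ex^{\delta\mu}\delta J^\ve_e$, where
\begin{equation}\label{Jeps}
J^\ve_e=\frac2{\ve^2}\int_0^\delta\mathrm ds\,\Big(1-\frac s\delta\Big)\big[t_e^2+g_e^2G(s)\big]\exp\Big\{-\frac{\Eb s}{\ve^2}-2\alpha\big(1+\ex^{-s/\ve^2}\big)\Big\}.
\end{equation}
This proves (i). For all three traces, the plain histories on a node sum to the factor of that node in $w_0$.

Let $\zeta_\omega(X)$ be the total weight of those histories on $X$ whose final graph is connected and not plain and whose output is $\omega|_X$, divided by the factors of $w_0$ in $X$. On the boundary of a component no interval is excited and no value $n$ is flipped. Hence histories on disjoint sets which are consistent with $\omega$ can be combined freely. With Lemma \ref{Fact}, the histories with output $\omega$ sum to $w_0(\omega)\Xi(\omega)$.

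\subsection{Bounds on the activities}
Let $\chi_{xy}=R^{-3}(1+|x-y|/R)^{-p}$. In each final arrow we call one edge \emph{free}: the edge of the mark if the arrow contains it, and otherwise a longest horizontal edge. Suppose an unmarked arrow from $x$ to $y$ has $r$ horizontal edges. The longest has length at least $|x-y|/r$, and the lengths add up to at least $|x-y|$. So Condition \ref{cond} gives
\begin{equation}\label{sub}
\prod_eJ_e\le C^rJ_{xy}\prod_{e\ \mathrm{not\ free}}\chi_e .
\end{equation}
Thus the free edge is paid for by the factor of the hop in $w_0$.

Put $q_e=\delta\chi_e$ for horizontal edges and $q_e=\delta$ for vertical ones. The sum of $q_e$ over the edges at a cell is at most $C\delta$. A component which is not plain has $j\ge1$ non-free edges and at most $2j+2$ cells. By Lemma \ref{Weight} and \eqref{sub}, the histories with a given final graph and given arrows contribute at most $\prod_{e\ \mathrm{not\ free}}(Cq_e)$ to $|\zeta_\omega(X)|$. Here one factor $\delta$ of each old vertical edge pays for the new ones, and $C$ covers the choice of which edges are new.

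We divide the non-free edges into \emph{pieces}. Removing its free edge cuts an arrow into two walks, which start at its tail and at its head. Each nonempty one is a piece. Each edge outside the arrows, taken with its multiplicity and read as a walk back and forth, is also a piece. We tag the pieces by these three kinds. They are then distinct, and together with $\omega$ they determine the final graph and the arrows.

For a piece $Y$, let $\xi(Y)=\prod_{e\in Y}(Cq_e)$, let $|Y|$ be its number of cells, and let $\bar Y$ be the union of the nodes which it meets. Since each free edge can be bypassed through its own node, we have shown that
\begin{equation}\label{maj}
|\zeta_\omega(X)|\le\sum_{\{Y_i\}}\prod_i\xi(Y_i).
\end{equation}
The sum runs over sets of pieces such that the $\bar Y_i$ have union $X$ and a connected overlap graph.
\medskip

\noindent{\large\sf Proof of Proposition \ref{Rep} (ii) and (iii)}\\
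Define $k(u,u')=\sum_{Y\ni u,u'}\xi(Y)\ex^{4|Y|}$, where the sum is over all tagged walks. Its row sums are at most $\sum_{r\ge1}(C\delta)^r\le C\delta$. As $|\bar Y|\le2|Y|$,
\[
\sum_{\bar Y\ni u,u'}\xi(Y)\ex^{2|\bar Y|}\le(\Pi_\omega k\Pi_\omega)(u,u').
\]
So (ii) follows from \eqref{maj} and Lemma \ref{Tree}, applied to the sets $\bar Y$ with weights $\xi(Y)\ex^{|\bar Y|}$.

For (iii), the sets $X$ which contain a hop counted by $N_S$ contribute at most $C\delta N_S$, by (ii). For all other $X$, the difference $\zeta^S-\zeta$ comes from histories with a pair jump of the tilt. Such a jump touches a cell $(v,0)$ with $v\in S$, and this cell belongs to no hop.

The right side of \eqref{maj}, multiplied by $\ex^{|X|}$ and summed over $X\ni(v,0)$, is a power series in $\delta$ with nonnegative coefficients. It is bounded at $\delta=1/C$. So the terms with at least two non-free edges contribute at most $C\delta^2\ell^3|S|$ in total.

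Suppose there is only one non-free edge. The pair jump started as an arrow. It was not discarded, since a discarded arrow leaves at least two non-free edges. Hence $(v,0)$ is the middle point of an arrow with two edges, both horizontal. The only piece is then an edge from $v$ to an end of this arrow, which lies outside $S$. By \eqref{surf} these terms contribute at most $C\delta\ell^3|S|/K$. $\Box$

\section{Random routes}
We prove Lemma \ref{Route} by a variant, with both ends fixed, of the multiscale construction in \cite{HM}. Let $Q=(i_0,v)$ and $Q'=(i_0+n,v')$. Take independent variables $\xi_{j,r}$, uniform on $[-1,1]^2$, for the integers $j\ge0$, $r\ge1$ with $(r+1)2^j\le n$. Put
\begin{align*}
f(i)&=\sum_{j,r}2^{3j/4}\,\xi_{j,r}\,\big(1-|2^{-j}i-r|\big)_+,\\
\Gamma_i&=\big(i_0+i,\ \lfloor v+\tfrac in(v'-v)+f(i)\rfloor\big).
\end{align*}
Then $f(0)=f(n)=0$, the increments of $f$ are bounded, and $|f|\le Cn^{3/4}$. So for large $\bar L$ the route stays among the blocks.

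Fix $\Gamma'$ and $0\le i'<i<n$, and let $d=\min\{i-i',n-i\}$. If $d\ge2$, choose $j$ with $2^{j+1}\le d<2^{j+2}$, and let $r$ be an integer nearest to $2^{-j}i$. Then $\xi_{j,r}$ is one of our variables. It does not affect $f$ up to time $i'$, and its coefficient in $f(i)$ is at least $\frac122^{3j/4}$. Conditioning on all other variables gives
\[
\mathbf P(\Gamma_i=\Gamma'_i\,|\,\Gamma_0,\dots,\Gamma_{i'})\le Cd^{-3/2},
\]
which is trivial for $d=1$. The sum of the right side over $i$ is bounded by an absolute constant $C$. By iteration $\mathbf E\binom{\mathsf n}s\le C^s$ for all $s$. Hence $\mathbf E(1+\theta_0)^{\mathsf n}\le2$ for $\theta_0=1/(2C)$. $\Box$

\end{document}
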